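\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{open}{Open problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\Hit}{\mathrm{Hit}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Integer Linear-Exponential Programming\\ with Two Bases Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Integer linear-exponential programs add the function $x\mapsto 2^x$ to integer
linear programs. Their feasibility problem is NP-complete [Chistikov et al.,
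ICALP'24], and optimal solutions can be described in polynomial size [Hitarth
et al., 2025]. This paper settles the case of two multiplicatively independent
bases $a$ and $b$, such as $2$ and $3$. We prove the following.
\begin{itemize}
\item Multiplication has an existential definition in Presburger arithmetic
expanded with the function $x\mapsto a^x$ and a predicate for the powers of
$b$. In particular, the existential theory of
$\langle\N;0,1,+,\le,a^x,b^x\rangle$ is undecidable. This answers a question
left open by Karimov, Luca, Nieuwveld, Ouaknine and Worrell [SODA'25].
\item Every recursively enumerable set is a projection of the solutions to a
system of linear inequalities in the quantities $x_i$, $a^{x_i}$ and
$b^{x_i}$. Feasibility is undecidable in some fixed dimension, and no
computable function bounds the size of a smallest optimal solution.
\end{itemize}
These results are unconditional: of the number $\log_b a$ we use only that it
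is irrational. Its unknown digits are bypassed by a density theorem for
repunits, which we derive from van der Waerden's theorem.
\end{abstract}

\section{Introduction}

Integer programming absorbs exponentiation at very little cost. Chistikov,
Mansutti and Starchak~\cite{CMS24} showed that feasibility stays in NP when the
constraints may contain the terms $2^x$ and $(x\bmod 2^y)$, and that any other
base can take the place of $2$. Hitarth, Mansutti and Shabadi~\cite{HMS25} went
on to optimization. They proved that an instance with an optimal solution has
one that is described by a straight-line program of polynomial size. Both
results concern a single base. A second base appears as soon as one loop of a
program doubles a counter and another triples it, or when strings are read both
as binary and as decimal numerals.

Fix integers $a,b\ge2$. An instance of \emph{Integer Linear-Exponential
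Programming (ILEP) with bases $a$ and $b$} is a problem
\begin{align*}
\text{maximize }&\ \tau(\mathbf x)\\
\text{subject to }&\ \tau_j(\mathbf x)\le 0\ \text{ for } j\in\{1,\dots,k\},
\end{align*}
in which the variables range over $\N=\{0,1,2,\dots\}$ and each term has the
form
\begin{equation}\label{eq:term}
c_0+\sum\nolimits_{i=1}^n\big(c_i\cdot x_i+c_i'\cdot a^{x_i}+c_i''\cdot b^{x_i}\big)
\end{equation}
with integer coefficients. We call the system of constraints an
\emph{$(a,b)$-program}. Equations and strict inequalities are abbreviations. We
leave out the remainder function, since our lower bounds do not need it.

If $a$ and $b$ are powers of a common integer, an $(a,b)$-program can be
rewritten with one base, and~\cite{CMS24} applies. Otherwise $\log_b a$ is
irrational, and $a$ and $b$ are called \emph{multiplicatively independent}.

\begin{example}\label{ex:comma}
Consider the $(2,3)$-program
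\[
2^x<3^y<2^x+2^z,\qquad x=z+e,\qquad x\le 2^h .
\]
It says that $3^y/2^x$ lies between $1$ and $1+2^{-e}$, and that $x\le2^h$. It
therefore asks for a rational approximation $x/y$ to $\log_2 3$ of prescribed
quality and prescribed size. For $e=6$ and $h=5$, a solution is
$(x,y,z)=(19,12,13)$.
\end{example}

Two features of these programs pull in opposite directions.
\begin{enumerate}
\item They have no visible source of multiplication. Powers of the same base
can be multiplied by adding exponents, but neither $x\cdot a^y$ nor
$a^x\cdot b^y$ is a term. If the two functions are weakened to predicates for
the sets $a^\N$ and $b^\N$ of powers, the existential theory is
decidable~\cite{KLNOW25}. Multiplication is then undefinable even with
arbitrary quantifiers~\cite{Schulz}.
\item They express open problems in number theory. Karimov, Luca, Nieuwveld,
Ouaknine and Worrell~\cite{KLNOW25} proved that a decision procedure would tell
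whether a given pattern occurs in the base-$b$ expansion of $\log_b a$. This is
an obstacle to finding an algorithm. It does not suggest that none exists,
since the answer is conjectured to be always ``yes''.
\end{enumerate}
The following question was accordingly left open in~\cite{KLNOW25} (see
also~\cite[Section~9]{CMS24}):
\begin{center}
\emph{Can one decide whether a program with two independent bases has a solution?}
\end{center}

\subsection{An existential definition of multiplication}

The answer is negative for every pair of independent bases. It suffices that
one of the two bases is available as a function.

\begin{theorem}\label{thm:main}
Let $a,b\ge2$ be multiplicatively independent. The relation $z=x\cdot y$ is
definable by an existential formula in the structure
\[
\mathfrak S:=\langle\N;\,0,1,+,\le,\ x\mapsto a^x,\ b^\N\rangle .
\]
Hence the existentially definable relations of $\mathfrak S$ are exactly the
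recursively enumerable ones, and the existential theory of $\mathfrak S$ is
undecidable.
\end{theorem}

Neither $a^x$ nor $b^\N$ can be dropped: without $b^\N$ the whole first-order
theory is decidable~\cite{Semenov}, and with $a^\N$ in place of $a^x$ the
existential theory is decidable~\cite{KLNOW25}.

A third standard way of adding a base is the B\"uchi predicate $V_b(x,y)$, which
states that $y$ is the largest power of $b$ dividing $x$.
Nieuwveld~\cite{Nieuwveld} recently proved that Presburger arithmetic with
$V_a$ and $V_b$ has a decidable existential theory when $a$ and $b$ are
coprime. The set $b^\N$ is defined by $V_b(x,x)$, and also by
$\exists y\,(x=b^y)$. Theorem~\ref{thm:main} thus completes the picture for
coprime bases.

\begin{corollary}
Let $a,b\ge2$ be coprime. Expand Presburger arithmetic with one or more of
$a^\N$, $V_a$, $a^x$ and with one or more of $b^\N$, $V_b$, $b^x$. The
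existential theory of the expansion is decidable if and only if neither $a^x$
nor $b^x$ was chosen.
\end{corollary}

The powers of $b$ can also be replaced by other sets of geometric growth.

\begin{theorem}\label{thm:geometric}
Let $a\ge2$ be an integer and let $B=\{b_0,b_1,\dots\}\subseteq\N$. Suppose that
$b_n=c\beta^n(1+O(\kappa^n))$ for reals $c>0$, $\beta>1$ and $0<\kappa<1$, and
that $\log_\beta a$ is irrational. Then multiplication is existentially
definable in $\langle\N;0,1,+,\le,x\mapsto a^x,B\rangle$.
\end{theorem}

For instance, the function $2^x$ and a predicate for the Fibonacci numbers
already give an undecidable existential theory.

\subsection{Feasibility and optimization with two bases}

Theorem~\ref{thm:main} transfers to $(a,b)$-programs, although these have no
disjunction. It shows that the results of~\cite{CMS24,HMS25} have no analogue
for two bases, whatever resources are allowed.

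\begin{theorem}\label{thm:ilep}
Let $a,b\ge2$ be multiplicatively independent.
\begin{enumerate}
\item A subset of $\N^d$ is a projection of the solution set of an
$(a,b)$-program if and only if it is recursively enumerable. Feasibility is
$\Sigma^0_1$-complete, already for a family of programs that differ only in one
constant.
\item Deciding whether a feasible instance of ILEP with bases $a$ and $b$ has
an optimal solution is $\Sigma^0_2$-complete.
\item Fix an encoding of solutions by strings over a finite alphabet, such that
one can decide whether a string encodes a solution to a given instance. No
computable function of the instance bounds the length of the shortest encoding
of an optimal solution.
\end{enumerate}
\end{theorem}

The third item covers the straight-line programs of~\cite{HMS25} with gates for
both $a^x$ and $b^x$, since these can be evaluated gate by gate. The first item
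and~\cite{CMS24} give a dichotomy for every finite set of bases. Feasibility is
NP-complete if all bases are powers of one integer, and it is undecidable
otherwise.

There is also a consequence for string solving. Constraints with flat regular
languages and string-to-integer conversion in one base are
decidable~\cite{Wu24}.

\begin{corollary}\label{cor:strings}
Satisfiability is undecidable for systems of linear inequalities over the
lengths, the binary values and the decimal values of strings from the language
$\mathtt{10}^*$.
\end{corollary}

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

Addition and divisibility alone have a decidable existential
theory~\cite{Lipshitz}. Kosovskii~\cite{Kosovskii} observed that decidability
is lost once a relation of polynomial growth is added, and $a^x$ supplies such
a relation. So our task is to define divisibility. Like Denef~\cite{Denef} and
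Pheidas~\cite{Pheidas}, we start from the fact that $m\mid n$ if and only if
$(a^m-1)\mid(a^n-1)$. In their setting an arbitrary integer can be multiplied
by a power of the base. We have no such operation and must test the second
divisibility indirectly.

\paragraph{A lattice that formulas can inspect.}
The ratios $b^y/a^x$ are dense in the positive reals, and each can be compared
with a polynomial in powers of $a$. Comparisons of this kind also
underlie~\cite{HS22,KLNOW25}. We observe that, by writing a ratio as a quotient
of two others, it can be compared with a \emph{rational function} in powers of
$a$. The pairs $(x,\ln(b^y/a^x))$ form a lattice in the plane. Shrinking the
first axis by $a^u$ and stretching the second by $a^u$ gives a lattice
$\Lambda_u$. As in Example~\ref{ex:comma}, we can bound the size of $x$ and
locate $b^y/a^x$ at the same time. This yields an existential test for ``the
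point $(0,R)$ is close to $\Lambda_u$'', for any such rational function $R$.

\paragraph{Divisibility from a torsion point.}
A point of order $a^m-1$ in the torus $\R^2/\Lambda_u$ is annihilated by
$a^n-1$ exactly when $m\mid n$. Suppose that $(0,R)$ approximates such a point.
Then we can run the test, because $(a^m-1)R$ and $(a^n-1)R$ are again rational
functions in powers of $a$.

\paragraph{Finding $R$.}
The real difficulty is to show that a suitable $R$ exists. Put $P:=(0,1)$.
Taking $R=a^i$ would require the orbit $P,aP,a^2P,\dots$ to visit prescribed
parts of the torus. That is a statement about the digits of specific
transcendental numbers, and it is out of reach. Furstenberg's
theorem~\cite{Furstenberg} gives density for the multipliers $a^ib^j$, but
these are not terms.

Our solution works for every lattice and every $P\neq0$. Suppose that the points
$a^{i+je}P$, for $0\le j<k$, are all close to one point $y$ of the torus. Their
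sum is then close to $ky$. This sum is $P$ multiplied by the \emph{repunit}
\[
a^i\cdot\frac{a^{ke}-1}{a^e-1},
\]
a rational function in three powers of $a$, however large $k$ is. Van der
Waerden's theorem, used as a recurrence theorem in the manner of~\cite{FW78},
provides points $y$ for which this happens for all $k$. If these points have
unbounded order, their multiples approximate a whole circle in the torus. If
not, a second rational function isolates the multiples of $P$ itself. In both
cases we obtain the torsion points we need (Proposition~\ref{prop:dense}).

\subsection{Open problems and future directions}

Our route passes through Hilbert's tenth problem and uses many variables.

\begin{open}
What is the least number of variables for which feasibility of $(2,3)$-programs
is undecidable?
\end{open}

In Theorem~\ref{thm:geometric} the base of the function is an integer. We need
this so that multiplication by $a$ is well defined on every torus.

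\begin{open}
Is the existential theory of Presburger arithmetic with the Fibonacci
\emph{function} and the predicate $2^\N$ undecidable?
\end{open}

\subsection{Two bases in context}

Semenov~\cite{Semenov} proved that the first-order theory of addition and one
exponential function is decidable. For two independent bases, undecidability of
the \emph{full} first-order theory was obtained for ever weaker languages:
by Villemaire~\cite{Villemaire} for $V_a$ and $V_b$, by B\`es~\cite{Bes} for
$V_a$ and $b^\N$, and by Hieronymi and Schulz~\cite{HS22} for $a^\N$ and
$b^\N$. Karimov, Nieuwveld and Ouaknine~\cite{KNO26} extended the last method
to many recurrence sequences. These arguments use quantifier alternation. For
existential formulas, the results of~\cite{KLNOW25,Nieuwveld} go the other way
and prove decidability, by means of Baker's theorem.

Existential formulas are what SMT solvers handle. The solver of Frohn and
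Giesl~\cite{FG24}, for example, accepts integer exponentiation and is used in
program analysis. By Theorem~\ref{thm:ilep}, no such solver can be a decision
procedure for the fragment with linear arithmetic, $2^x$ and $3^x$.

\part{Defining multiplication}

This part proves Theorem~\ref{thm:main}. Sections~\ref{sec:window}
and~\ref{sec:lattice} build the lattice test. Section~\ref{sec:dense} proves
the density theorem and can be read on its own. Section~\ref{sec:main} combines
the two. Throughout, $a$ and $b$ are multiplicatively independent.

\paragraph{Basic notation.}
We write $\norm{\cdot}$ for the maximum norm on $\R^2$. A \emph{lattice} is the
set of integer combinations of two linearly independent vectors of $\R^2$. Its
\emph{covolume} is the absolute value of their determinant. A relation is
\emph{$\exists$-definable} if an existential formula defines it in
$\mathfrak S$. These relations are closed under conjunction, disjunction and
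existential quantification. A variable over $\Z$ stands for the difference of
two variables over $\N$. The predicate $b^\N$ is never negated in the formulas
that we build.

\paragraph{Power polynomials and power fractions.}
A \emph{power polynomial} is an expression built with $+$, $-$ and $\times$
from integers and powers $a^z$, where $z$ is a variable over $\N$. Since
$a^za^{z'}=a^{z+z'}$, it expands to an integer linear combination of terms of
$\mathfrak S$. Comparing it with a linear term is thus a quantifier-free
condition. A \emph{power fraction} is built in the same way, with division
allowed. It is \emph{defined} at those values of its variables for which no
division by zero occurs. This is a quantifier-free condition, and where it
holds the fraction equals a fixed quotient of two power polynomials. For
example, $a^\ell$ is a power fraction for every linear form $\ell$ with integer
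coefficients.

\paragraph{Classical results.}
Besides basic facts on continued fractions~\cite{HW}, we use three theorems.
\begin{description}
\item[Kronecker~\cite{HW}.] If $\alpha$ is irrational, then
$\{n\alpha\bmod 1:n\ge M\}$ is dense in $\R/\Z$ for every $M$. It follows that
$\{b^y/a^x:x,y\in\N,\ x,y\ge M\}$ is dense in $\R_{>0}$. It also follows that,
for a lattice $L$, a half-line from the origin that contains no non-zero point
of $L$ has dense image in $\R^2/L$.
\item[Van der Waerden~\cite{vdW}.] Call a set of integers \emph{AP-rich} if it
contains arbitrarily long arithmetic progressions with non-zero difference. If
a finite union of sets is AP-rich, then so is one of the sets.
\item[Davis--Putnam--Robinson--Matiyasevich~\cite{Matiyasevich}.] Every
recursively enumerable subset of $\N^d$ is a projection of the set of solutions
over $\N$ to a polynomial equation with integer coefficients.
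\end{description}

\section{Comparing $b^y/a^x$ with power fractions}\label{sec:window}

The next lemma is the only place where the predicate $b^\N$ is used. Clearing
denominators in it would multiply $b^y$ by powers of $a$. We avoid this by
treating numerator and denominator separately.

\begin{lemma}\label{lem:window}
Let $F$ and $G$ be power fractions. The following condition on $x\in\Z$ and on
the variables of $F$ and $G$ is $\exists$-definable: both fractions are
defined, $F>0$, and
\begin{equation}\label{eq:window}
F<b^ya^{-x}<G\quad\text{for some }y\in\Z .
\end{equation}
\end{lemma}

\begin{proof}
Write $F=A/D$ and $G=A'/D$ with power polynomials $A$, $A'$ and $D$, where $D$
is the square of the product of the two denominators. The requirements that $F$
and $G$ be defined and that $F>0$ are quantifier-free. Assume that they hold,
so that $D>0$ and $A>0$.

We claim that~\eqref{eq:window} holds if and only if there are
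$x_1,x_2,t\in\N$ and $Y_1,Y_2\in b^\N$ such that $x=x_1-x_2$ and
\begin{equation}\label{eq:two}
\eta A<\frac{Y_1}{a^{x_1+t}}<A',\qquad
D<\frac{Y_2}{a^{x_2+t}}<\eta D,\qquad\text{where }\eta:=1+a^{-t}.
\end{equation}
Multiplied by $a^{x_i+t}$, each of these inequalities compares $Y_i$ with a
power polynomial. So the claim implies the lemma.

If~\eqref{eq:two} holds, dividing the first chain by the second gives
$F<(Y_1/Y_2)\,a^{-x}<G$. Here $Y_1/Y_2=b^y$ for some $y\in\Z$.

Conversely, let $\gamma:=b^ya^{-x}$ satisfy~\eqref{eq:window}. Take $t$ so
large that $\eta F<\gamma$ and $\eta\gamma<G$. By Kronecker's theorem, there
are integers $x_2\ge|x|$ and $y_2\ge|y|$ for which $Y_2:=b^{y_2}$ satisfies the
second chain. Set $x_1:=x_2+x$ and $Y_1:=b^{y_2+y}$. Then
$Y_1/a^{x_1+t}=\gamma\cdot Y_2/a^{x_2+t}$ lies strictly between $\gamma D$ and
$\eta\gamma D$, and hence strictly between $\eta A$ and $A'$.
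\end{proof}

\section{An existential test for lattice points}\label{sec:lattice}

For $u\in\N$, define
\[
\Lambda_u:=\big\{\big(\,x/a^u,\ \ a^u\,(y\ln b-x\ln a)\,\big):x,y\in\Z\big\}.
\]
This is a lattice of covolume $\ln b$. We want to express that $\Lambda_u$
meets a given rectangle. Logarithms are not available, so we use a slightly
stronger condition.

\begin{definition}
Let $u\in\N$ and let $Q=(h,h')\times(s,s')$ be an open rectangle. We write
$\Hit(u,Q)$ if $s<a^u$ and there are $x,y\in\Z$ such that
\[
h\,a^u<x<h'a^u\qquad\text{and}\qquad
\frac1{1-s/a^u}<b^ya^{-x}<1+s'/a^u .
\]
\end{definition}

\begin{lemma}\label{lem:hit}
Let $Q=(h,h')\times(s,s')$.
\begin{enumerate}
\item If $\Hit(u,Q)$ holds, then $\Lambda_u$ meets $Q$.
\item Let $u_j\to\infty$, and let $v_j\in\Lambda_{u_j}$ converge to a point of
$Q$. Then $\Hit(u_j,Q)$ holds for all large $j$.
\item Suppose that $s$ and $s'$ are power fractions, and that each of $h$ and
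$h'$ is $0$ or $\pm a^\ell$ for a linear form $\ell$ with integer coefficients.
Then $\Hit(u,Q)$ is an $\exists$-definable condition on $u$ and the variables
of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two chains of inequalities in the definition say that the point
$(\rho,\sigma)\in\Lambda_u$ given by $x$ and $y$ satisfies
\[
h<\rho<h'\qquad\text{and}\qquad
-a^u\ln(1-s/a^u)<\sigma<a^u\ln(1+s'/a^u).
\]
Since $\ln(1+t)\le t$ for all $t>-1$, the lower bound on $\sigma$ is at least
$s$ and the upper bound is at most $s'$. This proves the first item. As
$u\to\infty$, the two bounds tend to $s$ and $s'$. This proves the second.

For the third item, apply Lemma~\ref{lem:window} with $F:=1/(1-s/a^u)$ and
$G:=1+s'/a^u$. Note that $F$ is defined and positive exactly when $s<a^u$. It
remains to compare $x$ with $0$ or with $\pm a^{u+\ell}$. If $u+\ell\ge0$, the
power is the value of a term. If $u+\ell<0$, the outcome depends only on the
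sign of $x$.
\end{proof}

We will also need to know that $\Lambda_u$ has no very short vector. This is a
universal statement, but it has an existential certificate.

\begin{lemma}\label{lem:short}
Let $C>0$. If $\Lambda_u$ meets both $(0,C)\times(0,C)$ and
$(0,C)\times(-C,0)$, then $\norm v>\frac{\ln b}{2C}$ for every non-zero
$v\in\Lambda_u$.
\end{lemma}

\begin{proof}
Points of the two rectangles are linearly independent. So $v$ is linearly
independent from some $v'\in\Lambda_u$ with $\norm{v'}<C$. Their determinant is
a non-zero integer multiple of the covolume, whence
$\ln b\le|\det(v,v')|\le2\norm v\norm{v'}<2C\norm v$.
\end{proof}

Finally, some of the lattices $\Lambda_u$ converge to a lattice. This holds
whether or not $\log_b a$ has bounded partial quotients.

\begin{lemma}\label{lem:limit}
There are a lattice $L$ and a sequence $u_j\to\infty$ such that every point of
$L$ is the limit of a sequence of points $v_j\in\Lambda_{u_j}$.
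\end{lemma}

\begin{proof}
Let $p_j/q_j$ be the convergents of the irrational number
$\alpha:=\ln a/\ln b$. They satisfy $|p_jq_{j+1}-p_{j+1}q_j|=1$ and
$|p_j-q_j\alpha|<1/q_{j+1}$, and the $q_j$ are non-decreasing and unbounded.
Choose $u_j$ with $q_{j+1}\le a^{u_j}<a\,q_{j+1}$. Consider the two points of
$\Lambda_{u_j}$ given by $(x,y)=(q_j,p_j)$ and by $(x,y)=(q_{j+1},p_{j+1})$.
Their first coordinates lie in $(0,1]$. Since
$y\ln b-x\ln a=(y-x\alpha)\ln b$, their second coordinates are at most
$a\ln b$ in absolute value. Their determinant is $\pm\ln b$.

Pass to a subsequence along which both points converge. The two limits have
determinant $\pm\ln b$, so they generate a lattice $L$. An integer combination
of the limits is the limit of the same combination of the two points.
\end{proof}

\section{Repunits are dense along a circle}\label{sec:dense}

Define the set of rational numbers
\[
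\Rep:=\Big\{\,a^i\cdot\frac{(a^f-1)(a^g-1)}{(a^e-1)^2}\ :\
i\in\Z,\ \ e,f,g\in\N,\ \ e,f,g\ge1\Big\}.
\]
Its elements are the values of a single power fraction.

\begin{proposition}\label{prop:dense}
Let $L$ be a lattice and let $P\in\R^2$ be non-zero. There is a non-zero
$w\in L$ such that every point of the line $\R w$ is a limit of points
$RP-v$ with $R\in\Rep$ and $v\in L$.
\end{proposition}

\begin{proof}
Let $\pi\colon\R^2\to T:=\R^2/L$ be the projection. For $y\in T$, write $|y|$
for the least norm of a preimage of $y$. Let $S$ be the closure of
$\{\pi(RP):R\in\Rep\}$. We must show that $\pi(\R w)\subseteq S$ for some
non-zero $w\in L$.

It suffices to find a non-zero $\xi\in\R^2$ such that
\begin{equation}\label{eq:ray}
\pi(t\xi)\in S\quad\text{for all real }t>0 .
\end{equation}
Indeed, if this half-line contains a point $w$ of $L$, then its image is
$\pi(\R w)$. If not, then $S=T$ by Kronecker's theorem, and any $w$ will do.

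For $i\in\Z$, put $P_i:=\pi(a^iP)$. Let $W$ be the set of all $y\in T$ such
that $\{i\in\N:P_i\in O\}$ is AP-rich for every neighbourhood $O$ of $y$.

\begin{claim}\label{claim:multiples}
If $y\in W$ and $k\ge1$ is an integer, then $ky\in S$.
\end{claim}

\begin{proof}
Let $\theta>0$. There are $i\ge0$ and $e\ge1$ such that $|P_{i+je}-y|<\theta$
for $0\le j<k$. The number
\[
R:=\sum\nolimits_{j=0}^{k-1}a^{i+je}=a^i\cdot\frac{(a^{ke}-1)(a^e-1)}{(a^e-1)^2}
\]
belongs to $\Rep$, and $|\pi(RP)-ky|<k\theta$. Now let $\theta\to0$.
\end{proof}

\begin{claim}\label{claim:avoid}
If $K\subseteq T$ is compact and disjoint from $W$, then $\{i\in\N:P_i\in K\}$
is not AP-rich.
\end{claim}

\begin{proof}
Each point of $K$ has an open neighbourhood $O$ for which $\{i\in\N:P_i\in O\}$
is not AP-rich. Finitely many of these cover $K$, and van der Waerden's theorem
applies.
\end{proof}

We distinguish two cases, according to the orders of the elements of $W$ in the
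group $T$.

\begin{description}
\item[case: $W$ has elements of arbitrarily large or infinite order.]
Fix $n\ge1$. As $T$ is compact, there is an $N$ such that among any $N$ points
of $T$, two are at distance less than $1/n$. Take $y\in W$ of order greater
than $N$. The points $y,2y,\dots,Ny$ are distinct, so $0<|ky|<1/n$ for some
$k\ge1$. Write $ky=\pi(z_n)$ with $0<\norm{z_n}<1/n$. By
Claim~\ref{claim:multiples}, all positive integer multiples of $\pi(z_n)$ lie
in $S$.

Along a subsequence, $z_n/\norm{z_n}$ converges to a non-zero vector $\xi$. For
each $t>0$, the points $\lceil t/\norm{z_n}\rceil\cdot z_n$ then converge to
$t\xi$. Since $S$ is closed, \eqref{eq:ray} follows.

\item[case: there is an integer $N\ge1$ with $Ny=0$ for all $y\in W$.]
The powers of $a$ are eventually periodic modulo $N$. Hence $N$ divides
$M:=a^r(a^g-1)$ for some $r\ge0$ and $g\ge1$. We show that
\begin{equation}\label{eq:multiples}
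\pi(kMa^iP)\in S\quad\text{for all integers }k\ge1\text{ and }i\in\Z .
\end{equation}
The numbers $kMa^i$ are dense in $\R_{>0}$, so this gives~\eqref{eq:ray} with
$\xi=P$.

Fix $k$ and $i$. For $e\ge1$, the number
$R_e:=Ma^i(a^{(k+1)e}-1)/(a^e-1)^2$ belongs to $\Rep$. We expand it with the
identity
\[
\frac{X^{k+1}-1}{(X-1)^2}
=\frac{k+1}{X-1}+\sum_{j=1}^{k}\frac{X^j-1}{X-1}
=\frac{k+1}{X-1}+k+\sum_{j=1}^{k-1}(k-j)X^j .
\]
For $X=a^e$ it gives
\begin{equation}\label{eq:expand}
\pi(R_eP)=\pi(kMa^iP)+\sum_{j=1}^{k-1}(k-j)\,M\,P_{i+je}
+\pi\Big(\frac{(k+1)Ma^i}{a^e-1}\,P\Big).
\end{equation}
The last summand tends to $0$ as $e\to\infty$. It remains to make the middle
sum small.

Let $\theta>0$. The set $K:=\{y\in T:|My|\ge\theta\}$ is compact and disjoint
from $W$. By Claim~\ref{claim:avoid}, $I:=\{n\in\N:P_n\in K\}$ is not AP-rich.
For $j\ge1$, the set $E_j:=\{e\ge1:i+je\in I\}$ is not AP-rich either, because
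$e\mapsto i+je$ sends progressions in $E_j$ to progressions in $I$. By van der
Waerden's theorem, $E_1\cup\dots\cup E_{k-1}$ is not AP-rich. In particular, it
omits arbitrarily large integers $e$.

For such an $e\ge|i|$ we have $|MP_{i+je}|<\theta$ for $1\le j<k$. The middle
sum in~\eqref{eq:expand} is then within $k^2\theta$ of $0$. Letting $e$ grow,
and then letting $\theta\to0$, proves~\eqref{eq:multiples}.\qedhere
\end{description}
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Defining divisibility}

Given $m,n\in\N$, put
\[
U:=a^{6m}-1,\quad V:=a^{6n}-1,\quad C:=a^m,\quad
\Delta:=a^{-5m},\quad\delta:=a^{-7m},\quad\varepsilon:=a^{-13m-6n}.
\]
For $R\in\Rep$, consider the six open rectangles
\begin{align*}
Q_+&:=(0,C)\times(0,C), &
Q_-&:=(0,C)\times(-C,0),\\
Q_1&:=(\delta,\Delta)\times(R-\Delta,\,R+\Delta), &
Q_2&:=(-\Delta,\Delta)\times(R+\delta,\,R+\Delta),\\
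Q_U&:=(-\varepsilon,\varepsilon)\times(UR-\varepsilon,\,UR+\varepsilon), &
Q_V&:=(-\varepsilon,\varepsilon)\times(VR-\varepsilon,\,VR+\varepsilon).
\end{align*}
The first row will exclude short lattice vectors. The second will say that
$(0,R)$ is near a lattice point, but not too near. The third will say that $U$
and $V$ almost annihilate $(0,R)$ in the torus.

\begin{definition}
We write $\Div(m,n)$ if $m\ge3$, $n\ge1$, and there are $u\in\N$ and $R\in\Rep$
such that
\[
\Hit(u,Q_+)\land\Hit(u,Q_-)\land\big(\Hit(u,Q_1)\lor\Hit(u,Q_2)\big)
\land\Hit(u,Q_U)\land\Hit(u,Q_V).
\]
\end{definition}

Quantifying over $R$ means quantifying over its four exponents. All six
rectangles have the form required by Lemma~\ref{lem:hit}(3), so $\Div$ is
$\exists$-definable.

\begin{lemma}[Soundness]\label{lem:sound}
If $\Div(m,n)$ holds, then $m$ divides $n$.
\end{lemma}

\begin{proof}
Let $u$ and $R$ be witnesses, and put $Z:=(0,R)$. Lemmas~\ref{lem:hit}(1)
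and~\ref{lem:short} give three facts.
\begin{enumerate}
\item[(i)] Every non-zero vector of $\Lambda_u$ has norm greater than
$\frac12a^{-m}\ln b$.
\item[(ii)] There is $v_0\in\Lambda_u$ such that $z:=Z-v_0$ satisfies
$\delta<\norm z<\Delta$.
\item[(iii)] Both $UZ$ and $VZ$ are at distance less than $\varepsilon$ from
$\Lambda_u$.
\end{enumerate}
Let $d:=\gcd(m,n)$ and $H:=\gcd(U,V)=a^{6d}-1$. Write $H=\mu U+\nu V$ with
integers $|\mu|\le V$ and $|\nu|\le U$. By~(iii), the distance from $HZ$ to
$\Lambda_u$ is less than
\[
(U+V)\,\varepsilon<a^{6m+6n}\varepsilon=\delta .
\]
The point $Hz$ differs from $HZ$ by a lattice vector. Hence
$\norm{Hz-v}<\delta$ for some $v\in\Lambda_u$. By~(ii) we have
$\norm{Hz}\ge\norm z>\delta$, and so $v\ne0$.

Suppose that $m$ does not divide $n$. Then $d\le m/2$ and $H<a^{3m}$, which
gives
\[
\norm v<H\Delta+\delta<2a^{-2m}\le\tfrac12a^{-m}\ln b .
\]
The last inequality holds because $a^m\ge8>4/\ln b$. This contradicts~(i).
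\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
There is a constant $m_0$ such that $\Div(m,n)$ holds whenever $m\ge m_0$ and
$n$ is a positive multiple of $m$.
\end{lemma}

\begin{proof}
Take $L$ and $(u_j)$ from Lemma~\ref{lem:limit}. Take $w=(w_1,w_2)\in L$ from
Proposition~\ref{prop:dense}, applied to $L$ and $P:=(0,1)$. Let $\omega$ be
the first non-zero coordinate of $w$. Replacing $w$ by $-w$ if necessary, we
assume $\omega>0$.

A lattice has points in every open quadrant, and $U$ grows like $a^{6m}$. We
can therefore choose $m_0\ge3$ such that, for all $m\ge m_0$,
\begin{equation}\label{eq:m0}
L\text{ meets both }Q_+\text{ and }Q_-,\qquad
\delta<\omega/U,\qquad \norm w/U<\Delta .
\end{equation}

Let $m\ge m_0$, and let $n$ be a positive multiple of $m$. Then $U$ divides
$V$. Apply Proposition~\ref{prop:dense} to the point $-w/U$. It provides
$R\in\Rep$ and $v\in L$ such that, with $Z:=(0,R)$,
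\[
v=Z+w/U-r ,
\]
where $r\in\R^2$ can be made as small as we like. For sufficiently small $r$,
the following hold.
\begin{itemize}
\item By~\eqref{eq:m0}, $v$ lies in $Q_1$ if $w_1>0$, and in $Q_2$ if $w_1=0$.
\item The point $Uv-w=UZ-Ur$ belongs to $L$ and lies in $Q_U$.
\item The point $Vv-(V/U)\,w=VZ-Vr$ belongs to $L$ and lies in $Q_V$.
\end{itemize}
Fix such an $R$. The rectangles are now fixed, and $L$ meets $Q_+$, $Q_-$,
$Q_U$, $Q_V$ and one of $Q_1$, $Q_2$. By Lemmas~\ref{lem:limit}
and~\ref{lem:hit}(2), $\Hit(u_j,Q)$ holds for each of these five rectangles $Q$
once $j$ is large. Thus $u_j$ and $R$ witness $\Div(m,n)$.
\end{proof}

\subsection{From divisibility to multiplication}

The rest of the argument is a variant of Kosovskii's. Define
\begin{align*}
\Sq(x,y):={}&x>2a^2\ \land\ y\ge5\ \land\
\exists k\,\big(a^k\le x\land y\le a^{2k+2}\big)\\
&\land\ \Div(x,y)\ \land\ \Div(x+1,y-1)\ \land\ \Div(x+2,y-4).
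\end{align*}

\begin{lemma}\label{lem:square}
If $\Sq(x,y)$ holds, then $y=x^2$. Moreover, $\Sq(x,x^2)$ holds for all
sufficiently large $x$.
\end{lemma}

\begin{proof}
The residues of $x^2$ modulo $x$, $x+1$ and $x+2$ are $0$, $1$ and $4$. Assume
$\Sq(x,y)$. By Lemma~\ref{lem:sound}, $y-x^2$ is divisible by the least common
multiple of these three moduli. That multiple is at least
$x(x+1)(x+2)/2>a^2x^2$. Both $y$ and $x^2$ lie between $1$ and $a^2x^2$, so
they are equal. For the second statement, take $k:=\lfloor\log_ax\rfloor$ and
apply Lemma~\ref{lem:complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For all $t$, $x$ and $y$ we have
$(t+x+y)^2+t^2=(t+x)^2+(t+y)^2+2xy$. By Lemma~\ref{lem:square}, the relation
$z=x\cdot y$ is therefore equivalent to
\begin{align*}
\exists t\,\exists s_0\,\exists s_1\,\exists s_2\,\exists s_3\ \big(\,
&\Sq(t,s_0)\land\Sq(t+x,s_1)\land\Sq(t+y,s_2)\land\Sq(t+x+y,s_3)\\
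&\land\ s_3+s_0=s_1+s_2+2z\,\big).
\end{align*}
Indeed, any witness forces $z=xy$, and if $z=xy$ then every sufficiently large
$t$ yields a witness. The constant $m_0$, which came from a compactness
argument, does not occur in this formula.

Polynomial equations over $\N$ are thus $\exists$-definable. By the
Davis--Putnam--Robinson--Matiyasevich theorem, so is every recursively
enumerable relation. The converse holds because the operations and predicates
of $\mathfrak S$ are computable. Substituting numerals into a definition of the
halting set shows that the existential theory is undecidable.
\end{proof}

\part{Programs and other geometric sets}

Section~\ref{sec:programs} proves Theorem~\ref{thm:ilep} and
Corollary~\ref{cor:strings}. Section~\ref{sec:geometric} proves
Theorem~\ref{thm:geometric}.

\section{From formulas to programs}\label{sec:programs}

\begin{lemma}\label{lem:conj}
Every relation that is existentially definable in
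$\langle\N;0,1,+,\le,a^x,b^x\rangle$ is a projection of the solution set of an
$(a,b)$-program.
\end{lemma}

\begin{proof}
Name the argument of each exponential by a fresh variable, and add the defining
equations to the program. Push negations to the atoms and absorb them, using
that $\lnot(\tau\le0)$ is equivalent to $1-\tau\le0$. What remains is a
combination $\chi$, by $\land$ and $\lor$, of inequalities $\tau\le0$ with
$\tau$ as in~\eqref{eq:term}. For each subformula $\psi$ of $\chi$, introduce a
variable $s_\psi$ and the following constraints.
\begin{description}
\item[case: $\psi$ is $\tau\le0$.] Add $\tau\le s_\psi$.
\item[case: $\psi$ is $\psi_1\land\psi_2$.] Add $s_\psi=s_{\psi_1}+s_{\psi_2}$.
\item[case: $\psi$ is $\psi_1\lor\psi_2$.] With fresh variables $t$, $t_1$ and
$t_2$, add
\[
s_{\psi_1}=s_\psi+t_1,\quad s_{\psi_2}=s_\psi+t_2,\quad t=t_1+t_2,\quad
a^t+1=a^{t_1}+a^{t_2}.
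\]
The last equation says that $(a^{t_1}-1)(a^{t_2}-1)=0$. So these constraints
express $s_\psi=\min(s_{\psi_1},s_{\psi_2})$.
\end{description}
Finally, add $s_\chi=0$. By induction on $\psi$, in every solution $s_\psi=0$
implies $\psi$. Conversely, assume that $\chi$ holds. Give each atom the value
$s_\psi:=\max(\tau,0)$ and propagate by sums and minima. Then $s_\psi=0$
exactly for the true subformulas, and all constraints are satisfied.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ilep}]
For the first item, a projection of a decidable set is recursively enumerable.
Conversely, take the definition of a recursively enumerable set given by
Theorem~\ref{thm:main}. Replace each atom $Y\in b^\N$ with
$\exists y\,(Y=b^y)$, and apply Lemma~\ref{lem:conj}. For the halting set this
gives one program $\varphi(n,\mathbf x)$. Adding an equation that fixes $n$
yields the required family.

For the second item, having an optimal solution is an $\exists\forall$
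statement with a decidable matrix. For hardness, let $(W_e)_{e\in\N}$ be the
standard enumeration of the recursively enumerable sets. By the first item,
some program $\varphi(e,n,\mathbf x)$ projects onto
$\{(e,n):n=0\text{ or }n\in W_e\}$. Fix the value of $e$ and maximize $n$. This
instance is feasible, and it has an optimal solution if and only if $W_e$ is
finite. Finiteness of $W_e$ is $\Sigma^0_2$-complete~\cite{Soare}.

For the third item, take the objective function $0$, for which every solution
is optimal. Given a computable bound, we could decide feasibility by trying all
strings up to that length. This contradicts the first item.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strings}]
The string $\mathtt{10}^x$ has length $x+1$, binary value $2^x$ and decimal
value $10^x$. With one string per variable, every $(2,10)$-program becomes a
system of the stated form. The bases $2$ and $10$ are multiplicatively
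independent, so Theorem~\ref{thm:ilep} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:geometric}}\label{sec:geometric}

Replace $b$ by $\beta$ in the definitions of $\Lambda_u$ and $\Hit$. In the
definition of $\Div$, replace $m\ge3$ by $m\ge m_1$, for a constant $m_1\ge1$
with $a^{m_1}\ge4/\ln\beta$, and take $m_0\ge m_1$ in
Lemma~\ref{lem:complete}. Outside Lemma~\ref{lem:window}, the definition of
multiplication then uses only that $\beta>1$ and that $\log_\beta a$ is
irrational. It thus suffices to prove Lemma~\ref{lem:window} with $\beta^y$ in
place of $b^y$, and with the predicate $B$ in place of $b^\N$.

Put $\theta_n:=b_n/(c\beta^n)$. Since $b_n=O(\beta^n)$ and
$\theta_n-1=O(\kappa^n)$, there is a constant $K\in\N$ such that, for all
$n,t\in\N$,
\[
b_n\ge a^{K(t+1)}\quad\text{implies}\quad|\theta_n-1|\le a^{-t}/4 .
\]
With $\eta:=1+a^{-t}$, the last inequality gives
$\eta^{-1/2}<\theta_n<\eta^{1/2}$.

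Let $A$, $A'$ and $D$ be as in the proof of Lemma~\ref{lem:window}. We now ask
for $x_1,x_2,t\in\N$ and $Y_1,Y_2\in B$ such that $x=x_1-x_2$ and
\begin{equation}\label{eq:margin}
\eta^2A<\frac{Y_1}{a^{x_1+2t}}<(1-a^{-t})A',\qquad
D<\frac{Y_2}{a^{x_2+2t}}<\eta D,\qquad Y_1,Y_2\ge a^{K(t+1)}.
\end{equation}
After clearing the powers of $a$, each inequality compares $Y_1$ or $Y_2$ with
a power polynomial.

Suppose that~\eqref{eq:margin} holds. Then
$\eta F<(Y_1/Y_2)\,a^{-x}<(1-a^{-t})G$. By the choice of $K$, we have
$Y_1/Y_2=\theta\beta^y$ for some $y\in\Z$ and some $\theta$ with
$\eta^{-1}<\theta<\eta$. Since $\eta(1-a^{-t})<1$, it follows that
$F<\beta^ya^{-x}<G$.

Conversely, let $\gamma:=\beta^ya^{-x}$ lie strictly between $F$ and $G$. Fix
$t$ with $\eta^2F<\gamma$ and $\eta\gamma<(1-a^{-t})G$, and fix a real $\zeta$
with $D<\zeta<\eta D$. By Kronecker's theorem, there is a sequence of pairs
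$(x_2,y_2)$, with both entries tending to infinity, along which
$c\beta^{y_2}/a^{x_2+2t}\to\zeta$. Set $x_1:=x_2+x$, $Y_1:=b_{y_2+y}$ and
$Y_2:=b_{y_2}$. The two quotients in~\eqref{eq:margin} tend to $\gamma\zeta$
and $\zeta$, which satisfy the strict bounds, and $Y_1,Y_2\to\infty$.
So~\eqref{eq:margin} holds far enough along the sequence. This completes the
proof of Theorem~\ref{thm:geometric}.\qed

\begin{thebibliography}{KLN+25}

\bibitem[B\`es97]{Bes}
A.~B\`es. Undecidable extensions of B\"uchi arithmetic and Cobham--Sem\"enov
theorem. \emph{J. Symbolic Logic}, 62(4):1280--1296, 1997.

\bibitem[CMS24]{CMS24}
D.~Chistikov, A.~Mansutti, and M.~R. Starchak. Integer linear-exponential
programming in NP by quantifier elimination. In \emph{ICALP}, 2024.
arXiv:2407.07083.

\bibitem[Den79]{Denef}
J.~Denef. The Diophantine problem for polynomial rings of positive
characteristic. In \emph{Logic Colloquium '78}, pages 131--145. North-Holland,
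1979.

\bibitem[FG24]{FG24}
F.~Frohn and J.~Giesl. Satisfiability modulo exponential integer arithmetic. In
\emph{IJCAR}, 2024.

\bibitem[Fur67]{Furstenberg}
H.~Furstenberg. Disjointness in ergodic theory, minimal sets, and a problem in
Diophantine approximation. \emph{Math. Systems Theory}, 1:1--49, 1967.

\bibitem[FW78]{FW78}
H.~Furstenberg and B.~Weiss. Topological dynamics and combinatorial number
theory. \emph{J. Analyse Math.}, 34:61--85, 1978.

\bibitem[HMS25]{HMS25}
S~Hitarth, A.~Mansutti, and G.~Shabadi. Optimization modulo integer
linear-exponential programs. arXiv:2510.14550, 2025.

\bibitem[HS22]{HS22}
P.~Hieronymi and C.~Schulz. A strong version of Cobham's theorem. In
\emph{STOC}, 2022.

\bibitem[HW79]{HW}
G.~H. Hardy and E.~M. Wright. \emph{An Introduction to the Theory of Numbers}.
Oxford University Press, fifth edition, 1979.

\bibitem[KLN+25]{KLNOW25}
T.~Karimov, F.~Luca, J.~Nieuwveld, J.~Ouaknine, and J.~Worrell. On the
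decidability of Presburger arithmetic expanded with powers. In \emph{SODA},
2025. arXiv:2407.05191.

\bibitem[KNO26]{KNO26}
T.~Karimov, J.~Nieuwveld, and J.~Ouaknine. Rich sequences and decidability of
arithmetic theories. arXiv:2609.20415, 2026.

\bibitem[Kos74]{Kosovskii}
N.~K. Kosovskii. On solutions of systems consisting both of word equations and
of word length inequalities (in Russian). \emph{Zap. Nauchn. Sem. LOMI},
40:24--29, 1974.

\bibitem[Lip78]{Lipshitz}
L.~Lipshitz. The Diophantine problem for addition and divisibility.
\emph{Trans. Amer. Math. Soc.}, 235:271--283, 1978.

\bibitem[Mat93]{Matiyasevich}
Yu.~V. Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem[Nie26]{Nieuwveld}
J.~Nieuwveld. On existential B\"uchi arithmetic in two coprime bases.
arXiv:2608.24410, 2026.

\bibitem[Phe87]{Pheidas}
T.~Pheidas. An undecidability result for power series rings of positive
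characteristic. \emph{Proc. Amer. Math. Soc.}, 99(2):364--366, 1987.

\bibitem[Sch25]{Schulz}
C.~Schulz. Undefinability of multiplication in Presburger arithmetic with sets
of powers. \emph{J. Symbolic Logic}, 2025.

\bibitem[Sem84]{Semenov}
A.~L. Semenov. Logical theories of one-place functions on the set of natural
numbers. \emph{Math. USSR-Izv.}, 22(3):587--618, 1984.

\bibitem[Soa87]{Soare}
R.~I. Soare. \emph{Recursively Enumerable Sets and Degrees}. Springer, 1987.

\bibitem[vdW27]{vdW}
B.~L. van der Waerden. Beweis einer Baudetschen Vermutung. \emph{Nieuw Arch.
Wisk.}, 15:212--216, 1927.

\bibitem[Vil92]{Villemaire}
R.~Villemaire. The theory of $\langle\N,+,V_k,V_l\rangle$ is undecidable.
\emph{Theoret. Comput. Sci.}, 106(2):337--349, 1992.

\bibitem[WCW+24]{Wu24}
H.~Wu, Y.-F. Chen, Z.~Wu, B.~Xia, and N.~Zhan. A decision procedure for string
constraints with string/integer conversion and flat regular constraints.
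\emph{Acta Informatica}, 61:23--52, 2024.

\end{thebibliography}

\end{document}
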